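# Sharp information bounds for Lévy processes observed at low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiparametric information bound for linear functionals of the jump measure of a pure jump Lévy process observed at low frequency. The bound is an explicit series of iterated differences of the integrand and needs no assumption on the jump measure. For the generalized distribution function, the parametric rate is governed by $J=\int(1+u^2)^{-1}|\varphi(u)|^{-2}du$, where $\varphi$ is the characteristic function of the increments. If $J<\infty$, one explicit estimator is efficient at almost every point, without smoothness or moment conditions, and at every point under a mild bound on the jump density. If $J=\infty$ and the jump measure is absolutely continuous, no estimator attains the parametric rate locally uniformly. Under the density bound we also find the necessary and sufficient condition for a Donsker theorem.

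## 1 Introduction

Recovering the jump measure $\nu$ of a Lévy process from observations at a fixed distance $\Delta$ is a nonlinear inverse problem. Its ill-posedness is determined by the unknown characteristic function $\varphi$ of the increments, see Belomestny and Reiß [1] and Neumann and Reiß [8]. Some functionals $\int\zeta\,d\nu$ can nevertheless be estimated at rate $n^{-1/2}$. One would like to know which ones, and with which variance. The main example is the generalized distribution function $N$, given by $N(t)=\nu([t,\infty))$ for $t>0$.

After the work of Buchmann and Grübel [2] on decompounding, Nickl and Reiß [9] proved a Donsker theorem for $N$. They assume $2+\varepsilon$ moments, $(1+|u|)^{-1+\varepsilon}/\varphi\in L^2(\mathbb R)$, and
$$x\nu\text{ has a bounded density with }|\mathcal F[x\nu](u)|\lesssim(1+|u|)^{-1}.\tag{1.1}$$
Trabs [11, Section 4] derived the corresponding convolution theorem. It covers compound Poisson processes with a jump density, and finite variation processes that satisfy (1.1) and $|\varphi(u)|\gtrsim(1+|u|)^{-\beta}$ for some $\beta<1/2$. For compound Poisson processes, Coca [4] proved a Donsker theorem on the whole line under logarithmic moment and continuity conditions. Nickl and Söhl [10] obtained Bernstein–von Mises theorems in a periodic model. For infinite activity, the available conditions are only sufficient and stay a power of $|u|$ away from the critical decay.

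We replace them by exact conditions and show the following.

(a) For every pure jump Lévy process, of finite or infinite variation, the asymptotic variance of a regular estimator of $\int\zeta\,d\nu$ is at least
$$\sum_{k\ge1}\frac{\Delta^{k-2}}{k!}\int\big(D_{x_1}\cdots D_{x_k}\zeta(0)\big)^2\,\nu(dx_1)\cdots\nu(dx_k),\qquad D_xf=f(\cdot+x)-f.\tag{1.2}$$
If $\nu$ is finite or absolutely continuous, a regular estimator exists if and only if the series converges, and the bound is sharp (Theorem 2.3).

(b) For $N(t)$ the dividing line is $J<\infty$, and an estimator that uses no knowledge of the process is efficient up to this line (Theorem 3.4).

(c) Under a bound on the jump density, a Donsker theorem holds if and only if, in addition, the entropy condition (4.1) is satisfied (Theorem 4.1).

The general efficiency theory is due to van der Vaart [12, 13], and the score operator of the Lévy model to Trabs [11]. We combine them with the Fock space isometry for Poisson functionals, in the form given by Last and Penrose [6]. This takes the place of the Fourier multiplier theorems in [9, 11]. It also reveals a gap in the injectivity argument of [11], which we repair in Section 2.2. The condition $J<\infty$ has a counterpart in deconvolution with known error law, see Hall and Lahiri [5].

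Section 2 contains the general bound. Section 3 treats $N$ pointwise and Section 4 in the uniform norm. The longer proofs are collected in Section 5.

## 2 The information bound in the Lévy model

### 2.1 Setting and regularity

Let $(L_t)$ be a real Lévy process with triplet $(\sigma^2,\gamma,\nu)$. We take $\Delta=1$; the general case follows by multiplying the triplet by $\Delta$. We observe $n$ independent increments with law $P$ and characteristic function $\varphi=e^\psi$, where $\psi$ is the Lévy exponent. Let $P_n$ be their empirical measure and $\mathbb G_n=\sqrt n(P_n-P)$. We write $\mathcal Ff(u)=\int e^{iux}f(x)dx$, and $L^2_0(P)$ for the centered functions in $L^2(P)$.

Let $\nu_\varepsilon$ be the restriction of $\nu$ to $\{|x|>\varepsilon\}$ and $\Lambda(\varepsilon)$ its mass. A property holds *$\nu^*$-a.e.* if it holds $\nu^{*k}$-a.e. for every $k\ge1$. For $x\in\mathbb R^k$ put $D^k_x=D_{x_1}\cdots D_{x_k}$, and define
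$$\mathcal E(f)=\sum_{k\ge1}\frac1{k!}\int|D^k_xf(0)|^2\,\nu^{\otimes k}(dx).$$
The associated bilinear form is $\mathcal E(f,f')$. The value $\mathcal E(f)$ depends only on $f(0)$ and on the $\nu^*$-equivalence class of $f$.

The parameter is $\chi(\nu)=\int\zeta\,d\nu$, for a $\nu$-integrable Borel function $\zeta=(\zeta^{(1)},\dots,\zeta^{(q)})$ with $\zeta(0)=0$. Let $\mathcal M$ be the vector space of signed measures $\rho$ such that $\rho(\{0\})=0$, $\int|\zeta|\,d|\rho|<\infty$ and
$$|\rho|\le C\sum_{k=1}^m\nu_\varepsilon^{*k}\quad\text{for some }C,m,\varepsilon.$$
The *directions* are those $\rho\in\mathcal M$ for which $\nu+s\rho\ge0$ for small $s>0$. They form a convex cone $\mathcal M_+$ that contains the nonnegative elements of $\mathcal M$ and therefore spans $\mathcal M$.

Let $P^{s\rho}$ be the law with characteristic function $\varphi(u)\exp(s\int(e^{iux}-1)\rho(dx))$. It has jump measure $\nu+s\rho$, the same $\sigma$ and, in the finite variation case, the same drift. Put $\mathbb P_{n,\rho}=(P^{\rho/\sqrt n})^{\otimes n}$. An estimator $\hat\chi_n$ is *regular* if $\sqrt n(\hat\chi_n-\chi(\nu+\rho/\sqrt n))$ converges in law under $\mathbb P_{n,\rho}$ to a limit that does not depend on $\rho\in\mathcal M_+$.

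**Lemma 2.1.** *For $\rho\in\mathcal M$ we have $\rho*P\ll P$ and*
$$A\rho:=\frac{d(\rho*P)}{dP}-\rho(\mathbb R)\in L^2_0(P).$$
*For $\rho\in\mathcal M_+$, the path $s\mapsto P^{s\rho}$ is Hellinger differentiable at $0$ with score $A\rho$. For $g\in L^2(P)$, the function*
$$Tg(x)=\int g(x+y)P(dy)$$
*is well defined at $0$ and $\nu^*$-a.e. The map $T:L^2(P)\to L^1(\nu_\varepsilon^{*k})$ is continuous for all $k,\varepsilon$, and $\langle A\rho,g\rangle_{L^2(P)}=\int Tg\,d\rho$ for $g\in L^2_0(P)$.*

The proof is in Section 5.1. Thus $T$ plays the role of the adjoint score operator.

We use the following result [6, Theorems 1.1 and 1.3]. Let $\eta$ be a Poisson process with intensity $\nu$, and put $\mathsf D_xF(\eta)=F(\eta+\delta_x)-F(\eta)$. Then $F\mapsto(\mathbb E\,\mathsf D_{x_1}\cdots\mathsf D_{x_k}F)_{k\ge0}$ is an isometric bijection from the square integrable functionals of $\eta$ onto the sequences $(f_k)$ of symmetric functions with $\sum_k\|f_k\|^2_{L^2(\nu^{\otimes k})}/k!<\infty$.

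**Lemma 2.2.** *Let $g\in L^2(P)$. If $\sigma=0$, then $\operatorname{Var}_P(g)=\mathcal E(Tg)$. If $\sigma>0$, then $Tg$ extends to an entire function.*

*Proof.* If $\sigma=0$, the Lévy–Itô decomposition represents $L_1$ as a functional $Y(\eta)$ with $Y(\eta+\delta_x)=Y(\eta)+x$. For $F=g(Y)$ we get $\mathbb E\,\mathsf D_{x_1}\cdots\mathsf D_{x_k}F=D^k_xTg(0)$, and the isometry applies.

If $\sigma>0$, let $\sigma Z$ be the Gaussian part of $L_1$. Then $Tg(x)=\mathbb E[g(L_1)\exp(xZ/\sigma-x^2/(2\sigma^2))]$, which is entire in $x$. ∎

### 2.2 The convolution theorem

Consider the range condition
$$\zeta=Tg\quad\nu^*\text{-a.e. for some }g\in L^2_0(P)^q.\tag{R}$$

**Theorem 2.3.**

(i) *If (R) fails, then every estimator satisfies, for every $c>0$,*
$$\sup_{\rho\in\mathcal M_+}\limsup_{n\to\infty}\mathbb P_{n,\rho}\big(\sqrt n\,|\hat\chi_n-\chi(\nu+\rho/\sqrt n)|>c\big)\ge\tfrac12.\tag{2.1}$$
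*In particular, there is no regular estimator.*

(ii) *Let $\sigma=0$ and let (R) hold. Then $g$ is unique and is the efficient influence function. Its covariance matrix is*
$$\Sigma_{jl}=\mathcal E(\zeta^{(j)},\zeta^{(l)}).$$
*The limit law of any regular estimator is $\mathcal N(0,\Sigma)*M$ for a probability measure $M$. Any estimator with $\sqrt n(\hat\chi_n-\chi(\nu))=\mathbb G_ng+o_P(1)$ is regular with $M=\delta_0$.*

(iii) *Let $\sigma=0$ and let $\nu$ be finite or absolutely continuous. Then (R) holds if and only if $\mathcal E(\zeta^{(j)})<\infty$ for all $j$.*

*Proof.* (i) Suppose that $|\int\zeta\,d\rho|\le C\|A\rho\|_{L^2(P)}$ on $\mathcal M$. The Riesz theorem gives $g\in L_0^2(P)^q$ with $\int\zeta\,d\rho=\int Tg\,d\rho$ for all $\rho\in\mathcal M$. Taking $\rho=1_B\nu_\varepsilon^{*k}$, with $0\notin B$ and $\zeta$ bounded on $B$, yields (R).

So if (R) fails, then for every $\delta>0$ there is a $\rho\in\mathcal M$ with $\|A\rho\|_{L^2(P)}\le\delta$ and $|\int\zeta\,d\rho|>2c$. Its Jordan components $\rho_\pm$ are directions. By Lemma 2.1 and subadditivity of the squared Hellinger distance, the total variation distance of $\mathbb P_{n,\rho_+}$ and $\mathbb P_{n,\rho_-}$ is at most $\delta/2+o(1)$. The two parameter values are more than $2c/\sqrt n$ apart. Hence one of the two error probabilities is at least $\frac12-\frac\delta4-o(1)$.

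(ii) If $g_0\in L^2_0(P)$ is orthogonal to $A\mathcal M$, then $Tg_0=0$ $\nu^*$-a.e., and $g_0=0$ by Lemma 2.2. So $g$ is unique, and the convex cone $A\mathcal M_+$ has dense linear span in $L_0^2(P)$. Since $\int\zeta\,d\rho=\langle A\rho,g\rangle$, the parameter is differentiable with efficient influence function $g$. Lemma 2.2 gives its covariance. The remaining statements are the convolution theorem for convex tangent cones and the characterization of efficient estimators [13, Theorem 25.20 and Lemma 25.23].

(iii) is proved in Section 5.2. ∎

The estimator $\chi(\nu)+P_ng$ attains the bound at $\nu$, but it depends on $\nu$. We construct an estimator without this defect only for the distribution function.

**Remark 2.4.** The directions in [11] are dominated by $\nu$. Restrict $\mathcal M$ accordingly, to $|\rho|\le C\nu_\varepsilon$. The same proof then gives the condition $\zeta=Tg$ $\nu$-a.e., and the efficient influence function is the solution of minimal norm. For $\sigma=0$, $q=1$ and finite or absolutely continuous $\nu$, the bound becomes
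$$\min\{\mathcal E(f):f(0)=0,\ f=\zeta\ \nu\text{-a.e.}\}.$$
If $\nu*\nu\ll\nu$, nothing changes in Theorem 2.3. Otherwise the bound can be smaller.

**Example 2.5.** Let $\nu$ be the uniform distribution on $[1,3/2]$, without drift, and let $\zeta=1_{[1/2,\infty)}$. Then $|D_x^k\zeta(0)|=1$, so $\mathcal E(\zeta)=e-1$. This is also the value of the bound in [11].

For any jump measure on $[1,3/2]$ with mass $\lambda$, we have $\mathbb P(L_1<2)=(1+\lambda)e^{-\lambda}$. Solving the empirical version of this equation for $\lambda$ gives an estimator that is regular along all dominated directions. By the delta method its asymptotic variance is $2e-4<e-1$.

Hence the adjoint score operator of [11] is not always injective; the argument there gives injectivity only on a dense subspace. By Theorem 2.3, the covariance formula of [11] is nevertheless the correct bound if $\nu*\nu\ll\nu$, or if the support of $\nu$ is treated as unknown.

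## 3 Application to the generalized distribution function

### 3.1 The critical integral

Let $H=1_{[0,\infty)}$. For $t\ne0$ put $\zeta_t=H(\cdot-t)-H(-t)$ and $N(t)=\int\zeta_t\,d\nu$. Thus $N(t)=\nu([t,\infty))$ for $t>0$ and $N(t)=-\nu((-\infty,t))$ for $t<0$. Define
$$w=|\varphi|^{-2},\qquad J=\int\frac{w(u)}{1+u^2}\,du,\qquad\|f\|_\varphi^2=\frac1{2\pi}\int|\mathcal Ff|^2\,w.$$
For $\sigma=0$ we have $\log w(u)=\int|e^{iux}-1|^2\nu(dx)$. Plancherel's identity therefore gives
$$\sum_{k\ge0}\frac1{k!}\int\|D^k_yf\|^2_{L^2(\mathbb R)}\,\nu^{\otimes k}(dy)=\|f\|^2_\varphi.\tag{3.1}$$
In the same way, $\int\mathcal E(\zeta_t)\,dt=\frac1{2\pi}\int(w(u)-1)u^{-2}du$. This explains the role of $J$.

**Lemma 3.1.** *Let $J<\infty$. Then:*

(i) *$\sigma=0$ and $\int_{|x|\le1}|x|^\alpha\nu(dx)<\infty$ for all $\alpha>0$. In particular, $\psi$ is uniformly continuous.*

(ii) *$w(u)=o(u^2/\log^2|u|)$ as $|u|\to\infty$.*

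(iii) *$\mathcal F^{-1}[f/\varphi]\in L^1(\mathbb R)$ for all $f\in C_c^\infty(\mathbb R)$.*

Part (i) is a variant of [8, Lemma 6.1]. To obtain results at every point we replace (1.1) by a much weaker condition, which involves no smoothness.

**Assumption A.** The measure $\nu$ has a Lebesgue density, and for some $C_0$ this density is at most $e^{C_0/r}$ on $\{|x|>r\}$, for all $r\in(0,1]$.

The next two propositions compare $\mathcal E$ with the Fourier norm from both sides. The first expresses the pseudo-locality of the deconvolution operator, whose importance was pointed out in [9].

**Proposition 3.2.** *Let $\sigma=0$ and $\int(|x|\wedge1)\nu(dx)<\infty$, and let Assumption A hold. For every $a>0$ there is a $C_a$ such that $\mathcal E(f)\le C_a\|f\|_\varphi^2$ for all Borel $f\in L^2(\mathbb R)$ vanishing on $[-a,a]$.*

**Proposition 3.3.** *Suppose that $\nu_\varepsilon^{*m}$ dominates a positive multiple of Lebesgue measure on $[t_0-2\delta,t_0+2\delta]$, where $0<3\delta<|t_0|$. Let $\nu'\le\nu$ satisfy $\int(|x|\wedge1)\nu'(dx)<\infty$, and put $w'(u)=\exp\int|e^{iux}-1|^2\nu'(dx)$. Then there are $c,C>0$ such that*
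$$\int\Big|\sum_jb_je^{iut_j}\Big|^2\frac{(c\,w'(u)-1)_+}{u^2}\,du\le C\,\mathcal E(f)$$
*for every finite sum $\zeta=\sum_jb_j\zeta_{t_j}$ with $|t_j-t_0|\le\delta$, and every Borel $f$ that equals $\zeta$ Lebesgue-a.e. on $[t_0-3\delta,t_0+3\delta]$.*

### 3.2 Efficient estimation

As in [4], the estimator is based on the logarithm of the empirical characteristic function $\varphi_n$. Without moments, $\varphi_n$ may be too irregular to select the branch of the logarithm. We therefore use the local average
$$\tilde\varphi_n(u)=\frac n2\int_{-1/n}^{1/n}\varphi_n(u+v)\,dv.$$
Put $U_n=\sqrt{n\log n}$ and let $\operatorname{Log}$ be the principal logarithm. Let $\tilde\psi_n$ be the continuous logarithm of $\tilde\varphi_n$ on $[-U_n,U_n]$ with $\tilde\psi_n(0)=\operatorname{Log}\tilde\varphi_n(0)$. Define
$$\hat\psi_n=\tilde\psi_n+\operatorname{Log}(\varphi_n/\tilde\varphi_n)\,1_{\{|\varphi_n/\tilde\varphi_n-1|\le1/2\}},\qquad\hat\tau_n=\frac1{\log n}+\int_{n^{1/4}}^{U_n}\frac{du}{u^2|\tilde\varphi_n(u)|^2}.$$
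Let $\hat h_n$ be the smallest integer power of $2$ that is at least $\sqrt{\hat\tau_n/n}$. Fix a smooth even function $\theta$ with $1_{[-1/2,1/2]}\le\theta\le1_{[-1,1]}$. The estimator is
$$\hat N_n(t)=\frac1{2\pi}\int\frac{e^{-iut}}{iu}\,\theta(\hat h_nu)\,\hat\psi_n(u)\,du.$$
If one of these expressions is undefined, we put $\hat N_n=0$.

**Theorem 3.4.**

(i) *Let $(L_t)$ be any Lévy process with $J<\infty$. For Lebesgue-almost every $t$ there is a $g_t\in L^2_0(P)$ with $Tg_t=\zeta_t$ $\nu^*$-a.e. and*
$$\sqrt n\big(\hat N_n(t)-N(t)\big)=\mathbb G_ng_t+o_P(1).$$
*Under Assumption A this holds for every $t\neq0$. Hence $\hat N_n$ is regular and efficient at any finite set of such points, with asymptotic covariance $\mathcal E(\zeta_s,\zeta_t)$.*

(ii) *Let $J=\infty$ and let $\nu$ be absolutely continuous. Let $t\ne0$ lie on a half line $(0,\infty)$ or $(-\infty,0)$ of positive $\nu$-measure. Then (2.1) holds for $\chi(\nu)=N(t)$, and there is no regular estimator.*

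On a half line of $\nu$-measure zero, $N$ vanishes identically. Apart from this case, under Assumption A a regular estimator of $N(t)$ exists if and only if $J<\infty$.

**Remark 3.5.** The hypotheses of [9], and those of [11] for infinite activity, imply Assumption A and $J<\infty$. The proof shows that $g_t$ is the limit of regularizations of $\mathcal F^{-1}[1/\varphi(-\cdot)]*\zeta_t$, so we recover their covariance.

Some condition is needed to pass from almost every $t$ to every $t$, as the sum of a gamma process and a Poisson process shows [9, Section 3.2]. We make no claim about (ii) for singular $\nu$. With only the dominated directions of Remark 2.4, part (ii) still holds at each $t$ near which the jump density is bounded away from zero.

**Example 3.6.** Let $\sigma=0$ and $\nu(dx)=k(x)|x|^{-1}dx$, with $k$ of bounded variation near $0$. Split the integral for $\log w$ at $|x|=1/|u|$ and integrate by parts. This gives $\log w(u)=2\Lambda(1/|u|)+O(1)$ as $|u|\to\infty$, so
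$$J<\infty\iff\int_0^1e^{2\Lambda(r)}\,dr<\infty.$$
For the gamma process with shape parameter $\alpha$, regular estimation is thus possible if and only if $\alpha\Delta<1/2$. This includes the boundary case, which is left undecided in [11].

## 4 Extension to the uniform norm

Fix $a>0$ and put $I_a=\{t:|t|\ge a\}$. Regularity in $\ell^\infty(I_a)$ is defined as before, with a tight limit law. For $J<\infty$ let
$$d(s)^2=\int|e^{ius}-1|^2\frac{w(u)}{1+u^2}\,du,\qquad\mu(\varepsilon)=\operatorname{Leb}\{s:d(s)\le\varepsilon\}.$$
Since $w\ge1$, we have $d(s)^2\ge2\pi(1-e^{-|s|})$. In particular, $\mu(\varepsilon)<1$ for $\varepsilon\le1$.

**Theorem 4.1.** *Let $\nu\ne0$ satisfy Assumption A. The following are equivalent.*

(i) *There is a regular estimator of $N$ in $\ell^\infty(I_a)$.*

(ii) *$J<\infty$ and*
$$\int_0^1\sqrt{\log(1/\mu(\varepsilon))}\,d\varepsilon<\infty.\tag{4.1}$$

(iii) *$\hat N_n$ is regular in $\ell^\infty(I_a)$, and $\sqrt n(\hat N_n-N)$ converges to a tight centered Gaussian process with covariance $\mathcal E(\zeta_s,\zeta_t)$.*

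The assumptions of [9] give $d(s)\lesssim|s|^\varepsilon$ for some $\varepsilon>0$, so (ii) holds for every process treated there. The theorem of [4] is not contained in ours, since it is also uniform near the origin and allows lattice atoms.

**Example 4.2.** In Example 3.6 take $k(x)=\frac12\big(1-p/\log(1/x)\big)1_{(0,e^{-p})}(x)$ with $p>0$. Then $w(u)\asymp|u|/\log^p|u|$ for large $|u|$. For $p>1$ it follows that $d(s)^2\asymp\log^{1-p}(1/|s|)$ for small $s$. There are three regimes.

- For $p\le1$, no $N(t)$ with $t>0$ has a regular estimator.
- For $1<p\le2$, $\hat N_n$ is efficient at every point, but no estimator is regular in $\ell^\infty(I_a)$.
- For $p>2$, the Donsker theorem holds.

None of these processes satisfies the assumptions of [9] or [11].

## 5 Remaining proofs

### 5.1 Proof of Lemma 2.1

Let $\xi$ be the number of jumps in the time interval $[0,1]$ with modulus larger than $\varepsilon$. Write $P=P'*e^{-\Lambda(\varepsilon)}\sum_j\nu_\varepsilon^{*j}/j!$, where $P'$ is the law of the remaining part of $L_1$. Then
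$$(\nu_\varepsilon^{*k}*P)(B)=\mathbb E[\xi(\xi-1)\cdots(\xi-k+1)1_B(L_1)].$$
So $\nu_\varepsilon^{*k}*P$ has a $P$-density in $L^2(P)$. The statements on $A$ and $T$ follow from the Cauchy–Schwarz inequality and Fubini's theorem.

Put $\bar\rho=\rho-\rho(\mathbb R)\delta_0$. Then $P^{s\rho}=\sum_js^j\bar\rho^{*j}*P/j!$, and $|\bar\rho|^{*j}*P\ll P$ for all $j$. Hence, for small $s$,
$$p_s:=\frac{dP^{s\rho}}{dP}=1+sA\rho+s^2r_s,\qquad|r_s|\le r:=\sum_{j\ge2}\frac1{j!}\frac{d(|\bar\rho|^{*j}*P)}{dP}\in L^1(P).$$
Thus $(\sqrt{p_s}-1)/s\to A\rho/2$ almost surely. From $(\sqrt{1+y}-1)^2\le y^2\wedge|y|$ we get $(\sqrt{p_s}-1)^2/s^2\le4(A\rho)^2+2r$. Dominated convergence gives convergence in $L^2(P)$. ∎

### 5.2 Proof of Theorem 2.3(iii)

Necessity follows from Lemma 2.2. Conversely, let $q=1$ and $\mathcal E(\zeta)<\infty$. By surjectivity of the Fock isometry there is a centered square integrable $F(\eta)$ with kernels $D_x^k\zeta(0)$. Summing the kernels over subsets of $\{1,\dots,m\}$ gives
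$$\mathbb EF(\eta+\delta_{x_1}+\dots+\delta_{x_m})=\zeta(x_1+\dots+x_m)\quad\nu^{\otimes m}\text{-a.e.},\ m\ge0.\tag{5.1}$$
It suffices to show that $F=g(Y)$ for a Borel function $g$, because (5.1) is then (R).

*Step 1.* Let $\eta_\varepsilon$ be the restriction of $\eta$ to $\{|x|>\varepsilon\}$, where $\varepsilon=0$ is allowed for finite $\nu$. Put $\lambda=\Lambda(\varepsilon)$ and $F_\varepsilon=\mathbb E[F\mid\eta_\varepsilon]$. Let $F^{(m)}(x)$ be the value of $F_\varepsilon$ at the configuration $x=(x_1,\dots,x_m)$. By (5.1), for $\nu_\varepsilon^{\otimes m}$-a.e. $x$,
$$\zeta(x_1+\dots+x_m)=e^{-\lambda}\sum_{i\ge0}\frac1{i!}\int F^{(m+i)}(x,y)\,\nu_\varepsilon^{\otimes i}(dy).$$
Inserting this identity and using $\sum_{i+j=l}(-1)^j/(i!j!)=1_{\{l=0\}}$, we find
$$e^\lambda\sum_{j\ge0}\frac{(-1)^j}{j!}\int\zeta(x_1+\dots+x_m+z)\,\nu_\varepsilon^{*j}(dz)=F^{(m)}(x).$$
The rearrangement is allowed for a.e. $x$, since
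$$\sum_l\frac{2^l}{l!}\int|F^{(m+l)}|\,d\nu_\varepsilon^{\otimes(m+l)}\le e^\lambda\,\mathbb E[\xi^m2^\xi|F_\varepsilon|]<\infty.$$
So $F_\varepsilon$ is a Borel function of the sum of the points of $\eta_\varepsilon$. This settles the case of finite $\nu$.

*Step 2.* Let $\nu$ be infinite and absolutely continuous. Let $Y^\varepsilon$ be the sum of the points of $\eta_\varepsilon$, centered so that $Y^\varepsilon\to Y$ a.s. Step 1 gives $F_\varepsilon=g_\varepsilon(Y^\varepsilon)$. Along a sequence $\varepsilon\downarrow0$ we have $F_\varepsilon\to F$ a.s., and $\arctan g_\varepsilon\to\Gamma$ weakly$^*$ in $L^\infty(\mathbb R)$ for some Borel $\Gamma$.

Let $W$ be a bounded function of $\eta_r$ that vanishes on the empty configuration. The signed measure $\mathbb E[W1_{\{Y^r\in\cdot\}}]$ has a Lebesgue density $v$. For $\varepsilon<r$, independence shows that $\mathbb E[W1_{\{Y^\varepsilon\in\cdot\}}]$ has density $\mathbb E\,v(\cdot-Y^\varepsilon+Y^r)$. This converges in $L^1(\mathbb R)$ to the density of $\mathbb E[W1_{\{Y\in\cdot\}}]$. Therefore $\mathbb E[W\arctan F]=\mathbb E[W\,\Gamma(Y)]$.

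Since $\nu$ is infinite, these $W$, with $r>0$ arbitrary, are dense in $L^2$. Hence $\arctan F=\Gamma(Y)$ a.s. ∎

### 5.3 Proof of Lemma 3.1

(i) For $V\ge1$, the Cauchy density with scale $V$ is at most $V/(\pi(1+u^2))$. Integrate $\log w(u)=\sigma^2u^2+2\int(1-\cos ux)\nu(dx)$ against this density and apply Jensen's inequality. This yields $\sigma=0$ and
$$2\int(1-e^{-V|x|})\,\nu(dx)\le\log(VJ/\pi).$$
So $\Lambda(r)=O(\log(1/r))$ as $r\to0$, which gives the moment bounds. Consequently $\psi(u)=i\gamma_0u+\int(e^{iux}-1)\nu(dx)$ for some $\gamma_0$. Thus $|\psi(u+v)-\psi(u)|\le|\gamma_0v|+\int|e^{ivx}-1|\nu(dx)$, which tends to zero as $v\to0$.

(ii) Integrating $(1+\cos ux)(1-\cos vx)\ge0$ with respect to $\nu$ gives
$$\frac{w(u)}{w(v)}\le\sqrt{w(u+v)w(u-v)}\le\frac{w(u+v)+w(u-v)}2.$$
Integrating over $v\in[1,u/2]$, we obtain
$$w(u)\int_1^{u/2}\frac{dv}{w(v)}\le\frac12\int_{u/2}^{3u/2}w=o(u^2).$$
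By Cauchy–Schwarz, $\log^2(u/2)\le\int_1^{u/2}v^{-2}w(v)\,dv\,\int_1^{u/2}w(v)^{-1}dv$. The first factor is at most $2J$, and (ii) follows.

(iii) Write $\varphi=\varphi_0\varphi_1$, where $\varphi_1$ collects the jumps of modulus larger than $1$. Then $\varphi_0$ is smooth and has no zeros, so $\mathcal F^{-1}[f/\varphi_0]$ is a Schwartz function. Moreover, $1/\varphi_1$ is the Fourier transform of the finite signed measure $e^{\Lambda(1)}\sum_j(-\nu_1)^{*j}/j!$. ∎

### 5.4 Proof of Proposition 3.2

We may assume $a\le1$. Since $\nu$ has no atoms, in $\mathcal E(f)$ we can drop the factor $1/k!$ and integrate over $|x_1|>\dots>|x_k|$. As $f(0)=0$, telescoping gives
$$D^k_xf(0)=\sum_{j=1}^k(-1)^{j-1}D_{x_{j+1}}\cdots D_{x_k}f(x_j).$$
We use $|\sum_jc_j|^2\le\sum_j2^j|c_j|^2$. In the $j$-th term, integration over $x_1,\dots,x_{j-1}$ contributes the factor $\Lambda(|x_j|)^{j-1}/(j-1)!$. Summing over $j$ and $k$ yields
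$$\mathcal E(f)\le2\int e^{2\Lambda(|x|)}\sum_{k\ge0}\frac1{k!}\int_{[-|x|,|x|]^k}|D^k_yf(x)|^2\,\nu^{\otimes k}(dy)\,\nu(dx).$$
By Assumption A and (3.1), the region $|x|>a/2$ contributes at most $C_a\|f\|_\varphi^2$.

Now consider the shell $r/2<|x|\le r$, where $r=2^{-l}a$ and $l\ge1$. There $D^k_yf(x)=0$ unless $\sum_i|y_i|\ge a/2$. For $b>0$, the indicator of this condition is at most $e^{-ab/(2r)}\prod_ie^{b|y_i|/r}$. Bounding the density by $e^{2C_0/r}$ and applying Plancherel's identity, we see that the shell contributes at most
$$2e^{2\Lambda(r/2)+(2C_0-ab/2)/r}\,\frac1{2\pi}\int|\mathcal Ff(u)|^2\exp\Big(\int_{|y|\le r}e^{b|y|/r}|e^{iuy}-1|^2\nu(dy)\Big)du.$$
Since $e^{b|y|/r}\le1+e^b|y|/r$ for $|y|\le r$, the inner integral is at most
$$\log w(u)+\frac{4e^b}r\int_{|y|\le r}|y|\,\nu(dy).$$
By finite variation, the last term and $\Lambda(r/2)$ are both $o(1/r)$. The shell thus contributes at most $2\exp((2C_0-ab/2+o(1))/r)\,\|f\|_\varphi^2$. For $b>4C_0/a$ this is summable over $l$. ∎

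### 5.5 Proof of Proposition 3.3

Choose $r\le\varepsilon$ with $4\int_{|y|\le r}|y|\,\nu'(dy)\le\delta/2$. We have
$$D_y^kf(x_1+\dots+x_m)=\sum_{S\subseteq\{1,\dots,m\}}\Big(\prod_{i\in S}D_{x_i}\Big)D^k_yf(0).$$
The sets $\{|x|>\varepsilon\}$ and $[-r,r]$ are disjoint. So for $|S|=l$, the sum over $k\geq1$ of $1/k!$ times the integral of the squared summand, with respect to $\nu_\varepsilon^{\otimes m}$ and to $\nu^{\otimes k}$ on $[-r,r]^k$, is at most $l!\,\Lambda(\varepsilon)^{m-l}\mathcal E(f)$. Hence
$$\sum_{k\ge1}\frac1{k!}\int_{[-r,r]^k}\int|D^k_yf(x)|^2\,\nu_\varepsilon^{*m}(dx)\,\nu'^{\otimes k}(dy)\le C\,\mathcal E(f).\tag{5.2}$$

Let $B_k=\{y\in[-r,r]^k:\sum_i|y_i|\le\delta\}$. For $k\ge1$ and $y\in B_k$, the function $D^k_y\zeta$ vanishes outside $[t_0-2\delta,t_0+2\delta]$, and it equals $D_y^kf$ a.e. on this interval. Its Fourier transform has modulus $|u|^{-1}|\sum_jb_je^{iut_j}|\prod_i|e^{iuy_i}-1|$. So (5.2) implies
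$$\int\Big|\sum_jb_je^{iut_j}\Big|^2u^{-2}\sum_{k\ge1}\frac1{k!}\int_{B_k}\prod_i|e^{iuy_i}-1|^2\,\nu'^{\otimes k}(dy)\,du\le C\,\mathcal E(f).$$

Consider a Poisson process on $[-r,r]$ with intensity $|e^{iuy}-1|^2\nu'(dy)\le4\nu'(dy)$, and let $\lambda_u$ be its total mass. The series above, with the term $k=0$ added, equals $e^{\lambda_u}$ times the probability that the moduli of the points sum to at most $\delta$. By Markov's inequality this probability is at least $1/2$. Finally, $e^{\lambda_u}\ge e^{-4\Lambda(r)}w'(u)$. The claim follows with $c=e^{-4\Lambda(r)}/2$. ∎

### 5.6 Proof of Theorem 3.4(i)

Put $K=\mathcal F^{-1}\theta$, $K_h=h^{-1}K(\cdot/h)$ and $H_h=H*K_h$. Let
$$\kappa_h=\mathcal F^{-1}[\theta(h\cdot)/\varphi],\qquad G_h(y)=\int_{-y}^\infty\kappa_h.$$
By Lemma 3.1(iii), $\kappa_h\in L^1(\mathbb R)$. Since $\kappa_h*P=K_h$ and $K$ is even,
$$T[G_h(\cdot-t)]=H_h(\cdot-t).\tag{5.3}$$

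*Step 1: the branch and the bandwidth.* By uniform continuity of $\psi$, we have $\mathbb E\tilde\varphi_n/\varphi\to1$ uniformly on $\mathbb R$. The function $\tilde\varphi_n$ is an average of independent terms bounded by $1$, and $|\tilde\varphi_n'|\le n$. Hoeffding's inequality on a grid of mesh $n^{-2}$ gives
$$\sup_{|u|\le U_n}|\tilde\varphi_n-\mathbb E\tilde\varphi_n|=O_P\big(\sqrt{\log n/n}\big).$$
By Lemma 3.1(ii), $\sup_{|u|\le U_n}1/|\varphi|=o(\sqrt{n/\log n})$. So the event
$$\Omega_n=\Big\{\sup_{|u|\le U_n}|\tilde\varphi_n/\varphi-1|\le\tfrac1{10}\Big\}$$
has probability tending to one.

Put $\tau_n=1/\log n+\int_{n^{1/4}}^{U_n}u^{-2}w(u)\,du$, which tends to zero. On $\Omega_n$ we have $(1.1)^{-2}\le\hat\tau_n/\tau_n\le(0.9)^{-2}$. So $\hat h_n$ takes one of at most two deterministic values, and each of them satisfies
$$h\ge1/U_n,\qquad h\asymp\sqrt{\tau_n/n}.\tag{5.4}$$
It therefore suffices to treat a deterministic bandwidth $h=h_n$ with (5.4).

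Let $e_n=\varphi_n/\varphi-1$ and $r_n=\hat\psi_n-\psi-e_n$. On $\Omega_n$ we have $\tilde\psi_n=\psi+\operatorname{Log}(\tilde\varphi_n/\varphi)$. Where $|e_n|\le1/4$, it follows that $\hat\psi_n=\psi+\operatorname{Log}(1+e_n)$. Elsewhere $|\hat\psi_n-\psi|\le1$. In both cases
$$|r_n|\le20|e_n|^2\quad\text{on }[-U_n,U_n].\tag{5.5}$$

*Step 2: the remainder.* For locally bounded $F$ with $\mathcal F^{-1}[\theta F]\in L^1(\mathbb R)$, define
$$S_hF(t)=\int_t^\infty\mathcal F^{-1}[\theta F]+\frac1{2\pi}\int\frac{e^{-iut}}{iu}\big(\theta(hu)-\theta(u)\big)F(u)\,du.$$
If $\theta(h\cdot)F=\mathcal Ff$ with $f\in L^1(\mathbb R)$, then $S_hF(t)=\int_t^\infty f$. In particular, $S_he_n(t)=(P_n-P)G_h(\cdot-t)$.

Let $\beta_n=\|\kappa_{1/2}*(P_n-P)\|_{L^1}$. By the law of large numbers in $L^1(\mathbb R)$, $\beta_n\to0$ a.s. On $[-1,1]$, $e_n$ is the Fourier transform of $\kappa_{1/2}*(P_n-P)$. We work on $\Omega_n\cap\{\beta_n\le1/4\}$. There $\hat\psi_n$ is a smooth logarithm of $\varphi_n$ on $[-1,1]$ that vanishes at $0$. Hence
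$$\hat N_n=S_h\hat\psi_n=S_h\psi+S_he_n+S_hr_n.$$

For the first part of $S_hr_n$ we expand in the convolution algebra, in the spirit of [2]. We have $\theta r_n=\theta e_n\sum_{j\ge1}(-e_n)^j/(j+1)$, and on $[-1,1]$ the series is the Fourier transform of a function with $L^1$-norm at most $\beta_n$. So, uniformly in $t$,
$$\Big|\int_t^\infty\mathcal F^{-1}[\theta r_n]\Big|\le\beta_n\|\kappa_1\|_{L^1}\sup_x|(P_n-P)([x,\infty))|=o_P(n^{-1/2}).$$
For the second part we use (5.5), $\mathbb E|e_n|^2\le w/n$ and (5.4). Uniformly in $t$, it is
$$O_P\Big(\frac1n\int_{1/2}^{1/h}\frac{w(u)}u\,du\Big)=O_P\Big(\frac{n^{1/4}+\tau_n/h}n\Big)=o_P(n^{-1/2}).$$

*Step 3: the bias.* Let $R_h=H_h-H$. By the representation of $\psi$ in Section 5.3,
$$S_h\psi(t)-N(t)=\gamma_0K_h(t)+\int\big(R_h(x-t)-R_h(-t)\big)\nu(dx).$$
Let $|t|\ge a$. As $K$ is a Schwartz function, $|K_h(y)|+|R_h(y)|\le C_ah$ for $|y|\ge a/2$, and $|R_h(y)|\le C/(1+y^2/h^2)$ for all $y$. For $|x|\le a/2$ the integrand is therefore at most $C_ah|x|$ in modulus. Altogether,
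$$|S_h\psi(t)-N(t)|\le C_ah\Big(1+\sup_{r>0}r^{-1}\nu_{a/2}([t-r,t+r])\Big).$$
The supremum is finite for a.e. $t$ by the Hardy–Littlewood theorem, and it is bounded in $t$ under Assumption A. Since $\sqrt n\,h\to0$, we have shown that
$$\sqrt n\big(\hat N_n(t)-N(t)\big)=\mathbb G_nG_h(\cdot-t)+o_P(1)\tag{5.6}$$
for a.e. $t$. Under Assumption A, (5.6) holds uniformly on $I_a$.

It remains to show that $G_h(\cdot-t)$ converges in $L^2(P)$ as $h\to0$. Indeed, let $g_t$ be the centered limit. If $t\neq0$ is not one of the countably many atoms of the measures $\nu^{*k}$, then (5.3) and Lemma 2.1 give $Tg_t=\zeta_t$ $\nu^*$-a.e. Then (5.6) and Theorem 2.3(ii) complete the proof.

*Step 4: almost every $t$.* Since $J<\infty$, the formula
$$G^\circ(y)=\frac1{2\pi}\int\frac{e^{iuy}}{iu}\,\frac{1-\theta(u)}{\varphi(u)}\,du$$
defines an element of $L^2(\mathbb R)$. For $h\le1/2$ we have $G_h=G_1+G^\circ*K_h$, and $G_1$ is bounded. By the Hardy–Littlewood theorem, $G^\circ*K_h\to G^\circ$ a.e. and $G^*:=\sup_h|G^\circ*K_h|\in L^2(\mathbb R)$.

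By Fubini's theorem, for a.e. $t$ the convergence holds at $x-t$ for $P$-a.e. $x$, and $G^*(\cdot-t)\in L^2(P)$. Dominated convergence applies.

*Step 5: every $t$, under Assumption A.* We first show that every Schwartz function $f$ satisfies
$$|f(0)|+\mathcal E(f)^{1/2}\le C_a\big(\|f\|_\varphi+\|f\|_{C^1[-a/2,a/2]}\big).\tag{5.7}$$
Let $f_1$ be the product of $f$ with a fixed smooth cutoff that equals $1$ on $[-a/4,a/4]$ and is supported in $[-a/2,a/2]$. Then $\int(1+u^2)|\mathcal Ff_1|^2\le C_a\|f\|^2_{C^1[-a/2,a/2]}$. Since $\mathcal E(e^{iu\cdot})=w(u)-1$, Fourier inversion and the inequalities of Minkowski and Cauchy–Schwarz give
$$\mathcal E(f_1)^{1/2}\le\int|\mathcal Ff_1|\sqrt w\le C_a\sqrt J\,\|f\|_{C^1[-a/2,a/2]}.$$
By Lemma 3.1(ii), $\|f_1\|_\varphi$ obeys a bound of the same form. Proposition 3.2 applied to $f-f_1$ now proves (5.7).

Let $h,h'\le h_0\le1/2$. Put $F=G_h-G_{h'}$, $F_t=F(\cdot-t)$ and $f=H_h-H_{h'}$. The function $f$ is a Schwartz function with $|\mathcal Ff(u)|\le|u|^{-1}1_{\{|u|\ge1/(2h_0)\}}$. On $\{|y|\ge a/4\}$, $f$ and its first two derivatives are bounded by $C_ah_0$.

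By (5.3), $TF_t=f(\cdot-t)$. Apply Lemma 2.2 and (5.7) to $F_t$ and to $F_t-F_{t+s}$, and use $|s|\le C_ad(s)$ for $|s|\le a/4$. For $t\in I_a$ and $|s|\le a/4$ we obtain
$$\|F_t\|_{L^2(P)}\le\delta(h_0),\qquad\|F_t-F_{t+s}\|_{L^2(P)}\le C_a\,d(s),\tag{5.8}$$
where
$$\delta(h_0)=C_a\Big(h_0^2+\int_{1/(2h_0)}^\infty u^{-2}w(u)\,du\Big)^{1/2}\to0\quad\text{as }h_0\to0.$$
The first bound shows that $G_h(\cdot-t)$ is Cauchy in $L^2(P)$. As $a>0$ is arbitrary, this covers every $t\neq0$. ∎

### 5.7 Proof of Theorem 3.4(ii)

By symmetry let $t>0$. By Theorem 2.3(i) it suffices to refute (R). Suppose that $Tg=\zeta_t$ $\nu^*$-a.e. for some $g\in L^2_0(P)$.

If $\sigma>0$, then $Tg$ is entire. Some $\nu^{*k}$ charges $[t,\infty)$, so $Tg=1$ on a set of positive Lebesgue measure. Hence $Tg\equiv1$, which contradicts $Tg(0)=0$.

Now let $\sigma=0$. Then $\nu$ is infinite, because $J=\infty$.

*Step 1.* Let $O$ be the open set of points near which some $\nu_\varepsilon^{*m}$ dominates a positive multiple of Lebesgue measure. We claim that $(0,\infty)\subseteq O$ whenever $\nu$ is infinite and absolutely continuous with $\nu((0,\infty))>0$. We use two facts.

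- One more convolution shows that $O+x\subseteq O$ for every $x\in\operatorname{supp}\nu\setminus\{0\}$.
- If $\nu((0,b))>0$, then $O$ meets $(0,2b)$. Indeed, the convolution square of a nonzero bounded minorant of the density of $\nu_\varepsilon$ on $(0,b)$ is continuous and nonzero.

Suppose $\operatorname{supp}\nu$ contains arbitrarily small positive points. Take an interval in $O\cap(0,t)$ and translate it repeatedly by a support point smaller than its length, until it covers $t$.

Otherwise $\operatorname{supp}\nu$ contains negative points arbitrarily close to $0$. Move an interval of $O$ to the right of $t$ by multiples of a positive support point. Then move it back in small steps until it covers $t$. This proves the claim.

*Step 2.* We choose a finite variation measure $\nu'\le\nu$ with $\int w'(u)(1+u^2)^{-1}du=\infty$. If $\nu$ has finite variation, take $\nu'=\nu$. Otherwise put
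$$\beta=\inf\Big\{p:\int_{|x|\le1}|x|^p\,d\nu<\infty\Big\}\in[1,2],\qquad\nu'=(|x|\wedge1)^{\beta-3/4}\nu.$$
Then $\nu'$ has finite variation and $\int_{|x|\le1}|x|^{1/2}d\nu'=\infty$. Lemma 3.1(i) shows that it has the required property.

Proposition 3.3 with $t_0=t$ now gives $\mathcal E(\zeta_t)=\infty$. But $\mathcal E(\zeta_t)=\mathcal E(Tg)<\infty$ by Lemma 2.2, a contradiction.

For the last statement of Remark 3.5, note that $Tg=\zeta_t$ Lebesgue-a.e. near $t$. If $\sigma>0$, this contradicts the continuity of $Tg$. If $\sigma=0$, apply Proposition 3.3 with $m=1$ and $f=Tg$. ∎

### 5.8 Proof of Theorem 4.1

Clearly (iii) implies (i).

*Step 1: (i) implies (ii).* Theorem 3.4(ii) gives $J<\infty$. If $\nu$ is finite, then $d(s)^2\lesssim|s|$ and (4.1) holds. So let $\nu$ be infinite.

Let $\mathbb G$ be a centered Gaussian process on $I_a$ with covariance $\mathcal E(\zeta_s,\zeta_t)$. By Theorem 2.3, every finite-dimensional marginal of the tight limit law is the corresponding marginal of $\mathbb G$ convolved with a probability measure. By Anderson's inequality, the medians of $\max_{t\in S}|\mathbb G_t|$ are bounded uniformly over finite sets $S\subseteq I_a$. As $\mathbb G$ is Gaussian, so are the expectations.

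By Step 1 of Section 5.7, there is an interval $I=[t_0-\delta,t_0+\delta]\subseteq I_a$ to which Proposition 3.3 applies with $\nu'=\nu$. Since $\int|e^{ius}-1|^2u^{-2}du=2\pi|s|$, it yields
$$d(t-s)^2\le C\big(\mathcal E(\zeta_t-\zeta_s)+|t-s|\big),\qquad s,t\in I.$$
Let $X$ be the stationary Gaussian process with spectral density $w(u)/(1+u^2)$, whose canonical distance is $d(t-s)$. The Sudakov–Fernique inequality compares $X$ with a multiple of $\mathbb G$ plus an independent Brownian motion. Hence $X$ has bounded paths on $I$.

By Fernique's theorem [7, Chapter 13], a stationary Gaussian process with bounded paths on $I$ satisfies $\int_0^1\sqrt{\log\mathsf n(\varepsilon)}\,d\varepsilon<\infty$. Here $\mathsf n(\varepsilon)$ is the number of balls of radius $\varepsilon$ in the canonical distance needed to cover $I$. Since $\mathsf n(\varepsilon)\mu(\varepsilon)\ge2\delta$, (4.1) follows.

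*Step 2: covering numbers.* Assume (ii). Fix a small $h_0$, let $h=h_n$ satisfy (5.4), and put $F=G_h-G_{h_0}$ and $\mathcal C_n=\{F_t:t\in I_a\}$. The Fourier representation of $F$, Plancherel's identity and Cauchy–Schwarz give
$$\|F\|_{L^2(\mathbb R)}\le C,\qquad\|F\|_\infty\le CU_n^{1/2}\le Cn^{1/3},\qquad\|F'\|_\infty\le CU_n^{3/2}\le Cn.$$

Let $Q$ be a probability measure. Let $B$ be a Borel set such that $\|F_t-F_{t+s}\|_{L^2(Q)}\le\varepsilon$ for all $t\in I_a$ and $s\in B$. Suppose that $F_{t_1},\dots,F_{t_l}\in\mathcal C_n$ have mutual distances larger than $4\varepsilon$ in $L^2(Q)$. Then the sets $t_i+B$ are disjoint, and on all but at most one of them $\|F_t\|_{L^2(Q)}>\varepsilon$. Since $\int\|F_t\|^2_{L^2(Q)}dt=\|F\|^2_{L^2(\mathbb R)}$, we conclude that
$$(l-1)\,\varepsilon^2\operatorname{Leb}(B)\le C.$$
For $Q=P$ we take for $B$ a $d$-ball and use (5.8). For general $Q$ we take $B=[0,\varepsilon/(Cn)]$. The covering numbers of $\mathcal C_n$ therefore satisfy
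$$\mathsf n(\mathcal C_n,L^2(P),\varepsilon)\le1+\frac C{\varepsilon^2\mu(c\varepsilon)}\quad(\varepsilon\le1),\qquad\sup_Q\mathsf n(\mathcal C_n,L^2(Q),\varepsilon)\le1+\frac{Cn}{\varepsilon^3},\tag{5.9}$$
with constants independent of $n$ and $h_0$.

*Step 3: (ii) implies (iii).* We use two maximal inequalities for a class $\mathcal C$ of functions with $\|f\|_\infty\le b$ and $\|f\|_{L^2(P)}\le s\le b$. Both have the form
$$\mathbb E\sup_{f\in\mathcal C}|\mathbb G_nf|\lesssim s\sqrt\ell+b\,\ell/\sqrt n.$$
For a finite class, this holds with $\ell=\log(1+|\mathcal C|)$ [13, Lemma 19.33]. If $\sup_Q\mathsf n(\mathcal C,L^2(Q),b\varepsilon)\le(D/\varepsilon)^v$ for $\varepsilon\le1$, with $D\ge e$ and $v\ge1$, it holds with $\ell=v\log(Db/s)$ [3, Corollary 5.1].

Let $\varepsilon_j=2^{-j}\delta(h_0)$ and $j_n=\lceil\log_2n\rceil$. Put $\pi_0F_t=0$. For $1\le j\le j_n$, let $\pi_jF_t$ be a nearest point to $F_t$ in a minimal $\varepsilon_j$-net of $\mathcal C_n$ in $L^2(P)$.

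We apply the first inequality to the links $\pi_jF_t-\pi_{j-1}F_t$, whose $L^2(P)$-norms are at most $3\varepsilon_j$. We apply the second to the class of remainders $F_t-\pi_{j_n}F_t$, with $s=1/n$, $b=Cn^{1/3}$ and $v=6$. By (5.9),
$$\mathbb E\sup_{t\in I_a}|\mathbb G_nF_t|\le C\int_0^{\delta(h_0)}\sqrt{\log\frac C{\varepsilon^2\mu(c\varepsilon)}}\,d\varepsilon+O(n^{-1/6}\log^2n).$$
By (4.1), the integral tends to zero as $h_0\to0$.

For fixed $h_0$, the process
$$t\mapsto\mathbb G_nG_{h_0}(\cdot-t)=\int\mathbb G_n1_{[t-z,\infty)}\,\kappa_{h_0}(z)\,dz$$
is a bounded linear image of the classical empirical process, and so it is asymptotically tight. The preceding bound and (5.6) then show that $\sqrt n(\hat N_n-N)$ is asymptotically tight in $\ell^\infty(I_a)$. Its marginals converge by Theorem 3.4(i).

Finally, $\mathbb P_{n,\rho}$ is contiguous to $P^{\otimes n}$ by Lemma 2.1, so asymptotic tightness persists under $\mathbb P_{n,\rho}$. The change of centering is the fixed bounded function $t\mapsto\int\zeta_t\,d\rho$. Since the marginals are regular, $\hat N_n$ is regular in $\ell^\infty(I_a)$. ∎
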